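# Submodularity Distinguishes Treewidth from Pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almost every known algorithm for graphs of small pathwidth also works for graphs of small treewidth. Belmonte, Kim, Lampis, Mitsou and Otachi found a natural exception, Grundy Coloring. That problem is easier for pathwidth only because its optimum becomes bounded, and they asked whether path decompositions can also give an advantage of an algorithmic nature.

We show that, in approximation, they do so for a whole logic of problems, and that the advantage characterizes pathwidth. Consider maximizing a monotone submodular function subject to a budget and to a constraint written in counting monadic second-order logic. On every class of bounded pathwidth, each such problem has a constant-factor approximation, computable in FPT time. On every class of unbounded pathwidth, and in particular on trees, no constant factor is possible with polynomially many value queries, already for the constraint of being connected. This needs no complexity assumption and no closure property of the class. For dense graphs, linear clique-width is the exact border in the same sense.

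The main tool is an $O(w)$-approximation for submodular objectives over sequential dynamic programs with $w$ states per step. The ratio does not depend on the number of steps and is optimal up to a constant factor.

**Keywords.** Treewidth, Pathwidth, Linear Clique-width, Submodular Maximization, Algorithmic Meta-theorems

## 1 Introduction

A basic task in structural parameterized complexity is to determine which algorithms are lost when a graph width is replaced by a more general one. For pathwidth and treewidth it has been hard to point to any. Dynamic programs over path decompositions usually extend to tree decompositions, and hardness proofs for treewidth usually produce graphs of small pathwidth.

Belmonte, Kim, Lampis, Mitsou and Otachi [4] documented this for dozens of problems and gave a natural exception: Grundy Coloring is FPT for pathwidth and W[1]-hard for treewidth. Their algorithm is the known one for treewidth, which runs faster because the Grundy number is bounded in terms of pathwidth. They therefore asked for a natural problem where a path decomposition makes a different algorithm possible. We give such an algorithm. It applies to a large family of approximation problems, and we prove that its guarantee is available on the classes of bounded pathwidth and on no others.

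**Submodular objectives.** By the optimization version of Courcelle's theorem, a linear function can be maximized over the solutions of a monadic second-order formula on graphs of bounded treewidth [11]. Many objectives are submodular instead. Examples are the number of groups reached by a tree, the number of colors seen by a path, and the area covered by a connected set of sensors. Exact optimization is then NP-hard even on stars, so the question is the approximation ratio.

Ishihata, Maehara and Rigaux [17] proved that, on graphs of bounded treewidth, a monotone submodular function can be maximized under any MSO constraint within a factor $O(\log n)$. We determine exactly when the dependence on $n$ can be removed.

| Input | Ratio | Ref |
|---|---|---|
| Trees | $\Omega(\log n/\log\log n)$ | Thm 3.5 |
| Bounded pathwidth or linear clique-width | constant, in FPT time | Thm 4.9 |
| Any class of unbounded pathwidth ($\mathrm{CMSO}_2$) | not constant | Thm 5.1 |
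| Any class of unbounded linear clique-width ($\mathrm{CMSO}_1$) | not constant | Thm 5.2 |
| Sequential programs with $w$ states | $\Theta(w)$ | Thms 3.5, 4.7 |

**Our results.**

1. We show that every $\mathrm{CMSO}_2$-constrained monotone submodular maximization problem has an FPT approximation whose ratio depends only on the formula and the pathwidth. A budget can be added and is respected exactly. The same holds for $\mathrm{CMSO}_1$ and linear clique-width.

2. We show that these theorems hold for no other graph class. Together with the first result, this gives algorithmic characterizations of pathwidth and of linear clique-width.

3. We determine the dependence on the number of states. For paths in a layered acyclic digraph of width $w$ we obtain ratio $60w$, and we show that $\Omega(w)$ is necessary. The lower bound holds unconditionally for value oracles, and under $\mathrm P\ne\mathrm{NP}$ for explicit coverage functions.

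4. We remove a logarithmic factor for covering and packing problems as well. On graphs of bounded pathwidth, Group Steiner Tree with $g$ groups, directed or not, has an $O(\log g)$-approximation. On trees it has no $\log^{2-\varepsilon}g$-approximation unless NP has quasi-polynomial Las Vegas algorithms [16]. Also, any $m$ packing constraints can be added to the logical constraint, with violation $O(\log m)$.

In the terminology of [4], approximating the best connected subgraph within a factor $1+\sqrt{\log n}$ is FPT for pathwidth and not even in XP for treewidth. No bound on the optimum is involved, and the natural dynamic program on a tree has only two states per vertex.

The algorithm is a local search whose moves are found recursively. Any solution of a sequential dynamic program differs from the current one by disjoint *detours*. A detour avoids the states of the current solution, so once its two ends are fixed it lives in a program with one state fewer per step. Each level of this recursion adds only a constant to the ratio. In a tree decomposition, a region where two solutions differ can have unboundedly many ends, and the argument breaks down.

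**Other related work.** The recursive greedy method of Chekuri and Pál [9] underlies [17], and Lemma 4.2(b) below is its basic step. After progress in [25, 26], Belgi and Nutov [3] recently obtained a polynomial-time $O(\log n)$-approximation for submodular walks in arbitrary digraphs, by a search that also revises earlier choices. Group Steiner Tree on bounded treewidth was studied in [8].

For paths under $m$ packing constraints, Li, Xu and Zhang [21] obtain violation $O(\log n\log m)$ on bounded treewidth. Nearly matching hardness, based on series-parallel graphs, is given in [7]. Our potential in Section 4.3 is modeled on the moment bounds of [21]. None of these algorithmic results gives a bound independent of the length of a path decomposition.

Several advantages of pathwidth are already known. Lampis [19] showed that first-order model checking has elementary dependence on the formula for bounded pathwidth. Computing pathwidth is itself W[1]-hard for treewidth [28], which is another separation with a bounded optimum. Lee and Sidiropoulos [20] embedded graphs of bounded pathwidth into random trees with constant distortion. Such embeddings offer another route to *undirected* Group Steiner Tree, but they do not preserve directions or general logical constraints. Deleting a path in order to lower the pathwidth is used for embeddings in [1], and induction on the width of a branching program is used for property testing in [22]. The exchange argument for local search goes back to [14].

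The hardness of submodular problems on trees is not a new phenomenon [10, 15, 16]. Our lower bounds combine the recursive instances of [15, 16] with Vondrák's symmetry technique [27] and Feige's coverage gadget [13]. We prove them in full because we need them unconditionally and with a linear dependence on the width.

## 2 Definitions and Preliminaries

We write $[r]=\{1,\dots,r\}$, and $\log$ is to base two. For a set function $f$ let $f(A\mid C)=f(A\cup C)-f(C)$. The function is *monotone submodular* if $f(A\mid C)\ge f(A\mid C')\ge0$ whenever $C\subseteq C'$. We always assume $f(\emptyset)=0$, so $f$ is subadditive. It is accessed by value queries. Queries and arithmetic operations have unit cost. A *coverage function* assigns a subset of a finite universe to each element and measures the size of the union.

We use the standard logics $\mathrm{CMSO}_1$, with quantification over sets of vertices, and $\mathrm{CMSO}_2$, with quantification also over sets of edges [11]. Input graphs may be colored, which is how roots and terminals are specified. For $\mathrm{CMSO}_2$ they may also be oriented. Widths and graph classes refer to the underlying graph.

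For a formula $\varphi(X_1,\dots,X_r)$, an *element* is a pair $(x,i)$, where $i\in[r]$ and $x$ is a vertex (or, for $\mathrm{CMSO}_2$, an edge). A *solution* is a satisfying assignment, viewed as the set $\{(x,i):x\in X_i\}$.

**Definition 2.1.** An instance of Submodular-$\varphi$ consists of a graph $G$, non-negative costs $c$ on the elements, a budget $B$, a set $U$ of elements, and a monotone submodular function $f$ on $U$. The goal is to find a solution $X$ with $c(X)\le B$ that maximizes $f(X\cap U)$.

In **Submodular Tree** the solutions are the connected subgraphs containing a given root. In **Submodular Path** they are the paths between two given vertices. An $\alpha$-approximation returns a feasible solution of value at least $\mathrm{OPT}/\alpha$.

**Definition 2.2.** A *program* of length $n$ is a digraph without parallel arcs whose vertices, called *states*, are partitioned into layers $L_0=\{s\},L_1,\dots,L_n=\{t\}$. Every arc goes from one layer to the next. Its *width* is $\max_i|L_i|$. A *run* is an $s$–$t$ path. We identify a path with its set of arcs.

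The next lemma is the usual translation of logic into dynamic programming.

**Lemma 2.3.** *There is a computable function $W$ with the following property. Let $\varphi$ be a $\mathrm{CMSO}_2$ formula and $G$ a graph of pathwidth $p$, or let $\varphi$ be a $\mathrm{CMSO}_1$ formula and $G$ a graph of linear clique-width $p$. In time FPT in $(\varphi,p)$ we can construct a program of width at most $W(\varphi,p)$, with arcs labeled by sets of elements, such that:*

- *all arcs whose labels contain a given element enter the same layer;*
- *the unions of the labels along the runs are exactly the solutions.*

*Proof.* Compute a path decomposition of width $p$ [5]. In the second case, compute an optimal linear rank-decomposition [18] and convert it into a linear clique-width expression whose number of labels is bounded in terms of $p$.

Either object is a word over a bounded alphabet, in which every vertex (and, in the first case, every edge) has its own position. An assignment marks each such position with a subset of $[r]$. The marked words that encode solutions are recognized by a deterministic finite automaton computable from $\varphi$ and $p$ [11].

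Let layer $i$ consist of the pairs formed by an automaton state after $i$ letters and the mark of letter $i$. The arcs are the transitions, labeled with the elements they select. Add a last layer $\{t\}$ entered from the accepting pairs. ∎

Through the labels, $f$ becomes a monotone submodular function on arcs. Every linear function on elements becomes a linear function on arcs with the same values on runs.

## 3 Hardness for Treewidth

Both lower bounds in this section rest on one recursion. Let
$$\psi(z)=z-\frac{z^2}{4},\qquad \bar\psi(z)=\frac{4z}{4+z}.$$
On $[0,2]$ the function $\psi$ is increasing and $\psi\le\bar\psi$. On $[0,\infty)$ the function $\bar\psi$ is increasing, concave and 1-Lipschitz, and $1/\bar\psi(z)=1/z+1/4$. A solution that cannot coordinate its choices has $\psi$ applied to its value at every level of a tree. After $h$ levels only $O(1/h)$ remains.

### 3.1 An unconditional lower bound

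Let $T_{h,d}$ be the complete rooted tree of height $h$ in which every internal vertex has $2d$ children, grouped into $d$ pairs. Let $U$ be its set of $N=(2d)^h$ leaves. An edge entering depth $j$ costs $d^{-j}$, and the budget is $h$.

A *selection* is a subtree that contains the root and, below each of its vertices of depth less than $h$, exactly one child from each pair. Every selection costs exactly $h$.

Let $\varepsilon=1/h$, and define on $[0,1]^2$
$$\Gamma(x,y)=\psi(x+y)+\tfrac14\max\{|x-y|-\varepsilon,\,0\}^2 .$$
A *signing* $\sigma$ declares one child of each pair positive and the other negative. For $S\subseteq U$ and a leaf $v$, let $f_v(S)=g_v(S)$ be $1$ if $v\in S$ and $0$ otherwise. For an internal vertex $v$, with sums ranging over its children, let
$$f_v=\Gamma\Big(\frac1d\sum_{u\text{ positive}}f_u,\ \frac1d\sum_{u\text{ negative}}f_u\Big),\qquad g_v=\psi\Big(\frac1d\sum_u g_u\Big).$$
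Write $f^\sigma$ and $g$ for the functions at the root. Note that $g$ is monotone and does not depend on $\sigma$.

**Lemma 3.1.** *The function $f^\sigma$ is monotone submodular, and some selection has $f^\sigma$-value at least $1/2$.*

*Proof.* Let $\theta(z)=\operatorname{sgn}(z)\max\{|z|-\varepsilon,0\}$. This function is non-decreasing, 1-Lipschitz, and at least $\min\{z,0\}$. Therefore
$$\partial_x\Gamma(x,y)=1-\frac{x+y}{2}+\frac{\theta(x-y)}{2}$$
is non-negative and non-increasing in both variables. By symmetry, so is $\partial_y\Gamma$. Since $\Gamma(0,0)=0$ and $\Gamma(1,1)=1$, all values stay in $[0,1]$.

We use induction on the height of $v$. Adding a fixed leaf to $S$ changes at most one argument of $\Gamma$ at $v$, say $x$. By induction the change $\delta$ is non-negative and non-increasing in $S$, while $x$ and $y$ are non-decreasing in $S$. Hence the increase $\int_0^\delta\partial_x\Gamma(x+z,y)\,dz$ of $f_v$ is non-negative and non-increasing in $S$.

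Finally, $\max\{x-\varepsilon,0\}^2\ge x^2-2\varepsilon x$ for $x\ge0$, so $\Gamma(x,0)\ge(1-\varepsilon/2)x$. The selection that always takes the positive children thus has value at least $(1-\varepsilon/2)^h\ge1/2$. ∎

**Lemma 3.2.** *If a subtree contains the root and costs at most $h$, then the set $S$ of its vertices in $U$ satisfies $g(S)\le8/h$.*

*Proof.* Suppose the subtree has $z_jd^j$ vertices at depth $j$. Then $z_0=1$ and $z_1+\dots+z_h\le h$. Let $Y_j=d^{-j}\sum_v g_v(S)$, summed over the vertices at depth $j$. We may assume $S\neq\emptyset$, so all $z_j$ and $Y_j$ are positive.

Vertices outside the subtree contribute zero. Jensen's inequality therefore gives $Y_j\le z_j\bar\psi(Y_{j+1}/z_j)$, that is, $1/Y_j\ge1/Y_{j+1}+1/(4z_j)$. Summing over $j$ and applying the Cauchy–Schwarz inequality,
$$\frac1{g(S)}\ge\sum_{j=0}^{h-1}\frac1{4z_j}\ge\frac{h^2}{4(h+1)}\ge\frac h8 .\qquad∎$$

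Call a family $\mathcal F\subseteq2^U$ *admissible* if it contains the leaf set of every selection, and each of its members lies in a subtree of cost at most $h$ that contains the root.

**Lemma 3.3.** *Let $\mathcal F$ be admissible and $\alpha<h/16$. Suppose a randomized algorithm makes at most $q$ queries and, for every $\sigma$, finds with probability at least $1/2$ an $\alpha$-approximate maximizer of $f^\sigma$ over $\mathcal F$. Then $q+1\ge e^{d/(2h^2)}/(4N)$.*

*Proof.* Fix $S\subseteq U$ and choose $\sigma$ uniformly at random. For an internal vertex $v$ let
$$\delta_v=\frac1d\sum_{u\text{ positive}}g_u(S)-\frac1d\sum_{u\text{ negative}}g_u(S).$$
This is an average of $d$ independent variables in $[-1,1]$ with mean zero. By Hoeffding's inequality, $|\delta_v|>\varepsilon$ has probability at most $2e^{-d/(2h^2)}$. If $|\delta_v|\le\varepsilon$ for all $v$, then $f_v(S)=g_v(S)$ for all $v$, by induction from the leaves. So $f^\sigma(S)\ne g(S)$ has probability at most $2Ne^{-d/(2h^2)}$.

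Fix the random bits of the algorithm and answer its queries according to $g$. This determines at most $q$ queries and one output. Except with probability $2(q+1)Ne^{-d/(2h^2)}$, the functions $f^\sigma$ and $g$ agree on all these sets. In that case the algorithm behaves identically on $f^\sigma$. If its output is in $\mathcal F$, it has value at most $8/h<1/(2\alpha)$, so the algorithm fails. Averaging over the random bits gives $2(q+1)Ne^{-d/(2h^2)}\ge1/2$. ∎

To transfer this bound to paths we use the following notion. A *choice expression* of depth $0$ is an item, and its only outcome is that item. A choice expression of depth $h$ is a list of groups, each of which is a non-empty list of expressions of depth $h-1$. An *outcome* is obtained by choosing one expression from each group and taking the union of one outcome of each. The leaf sets of the selections of $T_{h,d}$ are the outcomes of an expression of depth $h$.

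**Lemma 3.4.** *The outcomes of a choice expression of depth $h$ can be represented in polynomial time as the sets of items in*

1. *the $s$–$t$ paths of a series-parallel graph;*
2. *the runs of a program of width at most $2h+1$;*
3. *the solutions of a fixed $\mathrm{MSO}_1$ formula on a colored tree.*

*Proof.* For (1), an item is an edge, the members of a group are composed in parallel, and the groups are composed in series. Subdivide to avoid parallel edges.

For (2), an item is an arc, and groups are again composed in series. Within a group, place the programs of its members on disjoint ranges of layers. Add a waiting path that starts at the source of the group and a finishing path that ends at its sink. Each member is entered by an arc from the waiting path and left by an arc to the finishing path. This increases the width by at most two.

For (3), take the syntax tree, whose vertices alternate between expressions and groups. The formula says that $X$ is connected and contains the root, that it contains all neighbors of each of its expression vertices, and that it contains exactly two neighbors of each of its group vertices. ∎

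**Theorem 3.5.** *No randomized algorithm that makes polynomially many queries achieves*

1. *ratio $o(\log n/\log\log n)$ for Submodular Tree on $n$-vertex trees, or for Submodular Path on $n$-vertex graphs of treewidth two;*
2. *a ratio below $h/16$ for Submodular Tree on trees of pathwidth at most $h$, for any fixed $h$;*
3. *a ratio below $h/16$ for maximization over the runs of programs of width at most $2h+1$, for any fixed $h$, even without costs.*

*Proof.* The feasible subtrees of $T_{h,d}$ define an admissible family. So do the selections, which Lemma 3.4 represents by paths and by runs. The tree $T_{h,d}$ has pathwidth at most $h$.

For (2) and (3), fix $h$ and let $d$ grow. The instances have size polynomial in $d$, while the bound of Lemma 3.3 is exponential in $d$.

For (1), take $d=h^4$. Then $\log n=\Theta(h\log h)$, and the bound $e^{h^2/2}/(4N)$ is $n^{\omega(1)}$. ∎

### 3.2 Explicit coverage functions

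An instance of Label Cover is a bipartite graph $(Z,Z',E)$ with a map $\pi_e:\Sigma\to\Sigma$ for each edge. A labeling satisfies $e=zz'$ if the labels $a$ of $z\in Z$ and $a'$ of $z'\in Z'$ obey $\pi_e(a)=a'$. For every $\gamma>0$ there is an alphabet $\Sigma$ for which it is NP-hard to distinguish satisfiable instances from those where every labeling satisfies at most a $\gamma$ fraction of the edges [2, 23].

**Theorem 3.6.** *For all fixed $h\geq 1$ and $1\le\alpha<(h+4)/4$, it is NP-hard to approximate within $\alpha$ the maximum of a coverage function over the outcomes of a choice expression of depth $h$. The same therefore holds in all three settings of Lemma 3.4.*

*Proof.* From a Label Cover instance we build expressions $I_j$ with universes $\Omega_j$. The expression $I_0$ is one item that covers a one-point universe. The expression $I_j$ has a group for each vertex $z\in Z\cup Z'$, which contains a copy $(z,a)$ of $I_{j-1}$ for each $a\in\Sigma$. Let
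$$\Omega_j=E\times\{0,1\}^\Sigma\times\Omega_{j-1}\times\Omega_{j-1}.$$
Consider an item of the copy $(z,a)$ that covered $Y\subseteq\Omega_{j-1}$ in $I_{j-1}$. It now covers the points $(e,x,\omega,\omega')$ such that $e$ is incident with $z$ and

- $x_{\pi_e(a)}=0$ and $\omega\in Y$, if $z\in Z$;
- $x_a=1$ and $\omega'\in Y$, if $z\in Z'$.

For fixed $h$ and $\Sigma$ the construction is polynomial. If some labeling satisfies all edges, then choosing according to it at every level covers all of $\Omega_h$.

Suppose that every labeling satisfies at most a $\gamma$ fraction of the edges. Let $y_j$ be the largest fraction of $\Omega_j$ that an outcome of $I_j$ covers. An outcome of $I_j$ defines a labeling. Take an unsatisfied edge $e=zz'$ and a random point with first coordinate $e$. The events that it is covered from $z$ and from $z'$ depend on disjoint coordinates, and each has probability at most $y_{j-1}/2$. So the point is covered with probability at most $\psi(y_{j-1})$.

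Hence $y_j\le\bar\psi(y_{j-1})+\gamma$, and by induction $y_h\le4/(h+4)+h\gamma$. It remains to choose $\gamma$ small enough. ∎

## 4 FPT Approximation for Pathwidth

In Sections 4.1–4.3 we fix a program of length $n$ and width at most $w$ that has a run. We write $\tau(w)$ for factors of the form $2^{O(w^2\log(w+1))}$. These absorb the powers of logarithms that will arise, because $(\log x)^{O(w)}\le\tau(w)\,x$.

### 4.1 Recursive local search

We describe the search in a form that covers budgets and packing constraints at once. We consider functions on *multisets* of arcs, write $+$ for the sum of multisets, and let $F(A\mid C)=F(A+C)-F(C)$. We call $C$ the *context*.

We say that $F$ is submodular if $F(A\mid C)$ never increases when $C$ grows. This implies
$$F(A+A'\mid C)\le F(A\mid C)+F(A'\mid C).$$
A monotone submodular set function has this property if it ignores multiplicities.

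**Definition 4.1.** A *scoring system* consists of functions $F$ and $H$, a number $R\ge1$, and a family of *tame* multisets that is closed under taking sub-multisets. With $F_j=F+jH$, we require the following for all multisets $A,C$ and all $0\le j\le5w$.

- **(S1)** $H(A\mid C)\ge0$, and $F_j$ is submodular.
- **(S2)** $F(P\mid C)\le F(P\mid C+A)+H(A\mid C)$ for every tame $P$.
- **(S3)** $F_j(Q\mid C)-F_j(Q'\mid C)\le R\cdot H(Q\mid C)$ for all non-empty paths $Q,Q'$.

The *basic system* of a monotone submodular function $f$ has $F=H=f$ and $R=5w+1$, and all multisets are tame. Here (S1) and (S3) are immediate. Property (S2) holds because
$$f(P\mid C)\le f(P+A\mid C)=f(A\mid C)+f(P\mid C+A).$$
The reader may keep this system in mind until Section 4.3.

For a linear function $\ell$ on arcs, with weights of either sign, define the *score*
$$S_j(A\mid C)=F_j(A\mid C)+\ell(A).$$
A member $Q$ of a family $\mathcal P$ of paths is *$j$-good for $(C,\ell)$* if
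$$S_j(Q\mid C)\ge S_0(P\mid C)\qquad\text{for every tame }P\in\mathcal P .$$
In the basic system with $\ell=0$, this says that $Q$ is a $(j+1)$-approximation.

**Lemma 4.2.** *Fix $\ell$ and non-empty families $\mathcal P_1,\dots,\mathcal P_r$.*

*(a) Suppose $Q_i\in\mathcal P_i$ is $j$-good in context $C$ for each $i$. Then a $Q_i$ maximizing $S_j(Q_i\mid C)$ is $j$-good in $\bigcup_i\mathcal P_i$.*

*(b) Suppose $Q_i\in\mathcal P_i$ is $j$-good in context $C_i=C+Q_1+\dots+Q_{i-1}$ for each $i$. Then $Q=\sum_iQ_i$ is $(j+1)$-good, in context $C$, among all sums $\sum_iP_i$ with $P_i\in\mathcal P_i$.*

*Proof.* Part (a) is immediate. For (b), let $P=\sum_iP_i$ be tame. Then each $P_i$ is tame, and by (S1) and (S2),
$$S_j(Q\mid C)=\sum_iS_j(Q_i\mid C_i)\ge\sum_iS_0(P_i\mid C_i)\ge S_0(P\mid C+Q)\ge S_0(P\mid C)-H(Q\mid C).\qquad∎$$

We now construct procedures $\mathrm{Solve}_k$ for $k=1,\dots,w$. The input of $\mathrm{Solve}_k$ is a context $C$, a linear function $\ell$, and a subgraph $D$ of our program that is itself a program of width at most $k$. It returns a $5(k-1)$-good run of $D$, or reports that $D$ has no run.

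If $k=1$, there is at most one run, and it is $0$-good. So let $k\ge2$, and assume that $\mathrm{Solve}_{k-1}$ is available. It returns $j$-good runs, where we fix
$$j=5(k-2).$$
Number the layers of $D$ from $0$ to $l$, and set
$$L=\lfloor\log n\rfloor+1,\qquad\beta=\max\{2,\lceil n^{1/w}\rceil\}.$$

Let $Q$ be a run of $D$ with states $q_0,\dots,q_l$. A *detour* is a path of $D$ from some $q_i$ to some $q_{i'}$, with $i'\ge i+2$, whose inner states avoid $Q$. Since there are no parallel arcs, every run is a concatenation of detours and arcs of $Q$.

The *scale* of $p\in[l-1]$ is the largest $r$ such that $2^r$ divides $p$. Thus $0\le r<L$. For $p$ of scale $r$, let $\mathcal D_p$ be the family of detours from $q_i$ to $q_{i'}$ with
$$p-2^r\le i<p<i'\le p+2^r .$$
For distinct $p$ of the same scale, these ranges of layers overlap in at most an endpoint.

The *pivot* of a detour is its inner layer $p$ of largest scale $r$. The numbers $p\pm2^r$ are divisible by $2^{r+1}$, so they are not inner layers. Hence the pivot is unique and the detour belongs to $\mathcal D_p$. Distinct detours of one run have distinct pivots.

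Trying all pairs of ends of a detour would lead to running time $n^{O(w)}$. The next lemma shares work between these pairs.

**Lemma 4.3.** *Let $p$ have scale $r$. For any context and any linear function, we can find a $(j+2)$-good member of $\mathcal D_p$, or determine that $\mathcal D_p$ is empty, by calling $\mathrm{Solve}_{k-1}$ on programs of total length at most $2w^{w+2}\beta\,2^r$.*

*Proof.* Fix a state $v\ne q_p$ of layer $p$. Let $\mathcal B_v$ be the family of paths with at most $2^r$ arcs that start at $v$ and meet $Q$ exactly in their last state.

Such a path has $d+1$ arcs, where $0\le d<2^r\le\beta^w$. Write $d=\sum_{i<w}d_i\beta^i$ in base $\beta$. Cut the first $d$ arcs into pieces of lengths $d_i\beta^i$, starting with the most significant digit and skipping zero digits. Call the sequence of states at which these pieces end an *itinerary*. We consider all sequences of states outside $Q$ that lie in the layers prescribed by some $d<2^r$. Each $d$ gives at most $w^w$ of them, and a prefix of an itinerary is an itinerary for a smaller $d$.

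The paths with a given itinerary are obtained by choosing each piece independently and appending the last arc, which is unique if it exists. Each piece ranges over the runs of the program between two given states in $D-\{q_0,\dots,q_l\}$. This program has width at most $k-1$.

We find the pieces in order using $\mathrm{Solve}_{k-1}$, adding the earlier pieces to the context. We discard the itinerary if a piece or the last arc does not exist. By Lemma 4.2(b), the resulting path is $(j+1)$-good for its itinerary. By Lemma 4.2(a), the best of these paths is $(j+1)$-good in $\mathcal B_v$.

The calls for all pieces but the last have already been made for a prefix. So each non-empty itinerary needs only one new call. There are at most $2^r/\beta^i$ values of $d$ whose last non-zero digit is in position $i$, and for them the new call has length less than $\beta^{i+1}$. Summing over $i$, the total length is at most $w^{w+1}\beta\,2^r$.

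The family $\mathcal A_v$ of paths with at most $2^r$ arcs that leave $Q$ and end at $v$ is treated symmetrically. The members of $\mathcal D_p$ through $v$ are exactly the concatenations of a member of $\mathcal A_v$ and a member of $\mathcal B_v$. We solve $\mathcal A_v$, add the result to the context, and solve $\mathcal B_v$. Then we take the best outcome over the at most $w$ choices of $v$. By Lemma 4.2 it is $(j+2)$-good. ∎

The following lemma describes one round of the local search. It is the central step of the algorithm.

**Lemma 4.4.** *Let $b=j+3$. Given a run $Q$ of $D$, we can find a run $Q'$ such that, for every tame run $P$ of $D$,*
$$S_b(Q'\mid C)-S_b(Q\mid C)\ \ge\ \frac1L\Big(S_0(P\mid C)-S_b(Q\mid C)-H(Q\mid C)\Big).$$
*The calls to $\mathrm{Solve}_{k-1}$ have total length at most $2Lw^{w+2}\beta\,l$.*

*Proof.* Let $e_1,\dots,e_l$ be the arcs of $Q$, and let
$$\mu_i=S_b(e_i\mid C+e_1+\dots+e_{i-1}).$$
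For each arc $e$ entering layer $i$, put $\ell'(e)=\ell(e)-\mu_i$. Write $S'$ for scores with respect to $\ell'$. The numbers $\mu_i$ sum to $S_b(Q\mid C)$, so every run $P$ satisfies
$$\ell'(P)=\ell(P)-S_b(Q\mid C).\tag{1}$$

We make one trial for each scale $r$, always starting from the same run $Q$. Set $A=\emptyset$ and go through the layers $p$ of scale $r$. If $\mathcal D_p$ is non-empty, use Lemma 4.3 to find a member $Y$ that is $(j+2)$-good for $(C+Q+A,\ell')$. Add $Y$ to $A$ if $S'_{j+2}(Y\mid C+Q+A)>0$.

Let $A_r$ be the final value of $A$. Its detours can be substituted into $Q$ simultaneously, which gives a run $Q_r$. Let
$$\gamma_r=S_b(Q_r\mid C)-S_b(Q\mid C).$$
We return the run $Q_r$ with the largest $\gamma_r$. There are at most $l/2^r$ layers of scale $r$, which gives the stated total length.

We first bound $\gamma_r$ in terms of $A_r$. Write $Q_r=K+A_r$, where $K$ consists of the retained arcs of $Q$. By submodularity,
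$$S_b(K\mid C)\ge\sum_{e_i\in K}\mu_i\qquad\text{and}\qquad S_b(A_r\mid C+K)\ge S_b(A_r\mid C+Q).$$
The arcs of $A_r$ enter exactly the layers $i$ with $e_i\notin K$. Hence
$$\gamma_r\ge S'_b(A_r\mid C+Q)=S'_{j+2}(A_r\mid C+Q)+H(A_r\mid C+Q).\tag{2}$$

Now let $P$ be a tame run, and let $P_r$ be the sum of its detours whose pivots have scale $r$. The score $S'_{j+2}(A_r\mid C+Q)$ is a sum of non-negative contributions, one for each layer $p$ of scale $r$. The contribution of $p$ is the larger of zero and the score of the detour found for $p$.

Suppose $P$ has a detour $Z$ with pivot $p$. Then $Z$ is a tame member of $\mathcal D_p$. By goodness and submodularity, the contribution of $p$ is at least $S'_0(Z\mid C+Q+A_r)$. Summing over $p$ and using (S1) and (S2),
$$S'_{j+2}(A_r\mid C+Q)\ge S'_0(P_r\mid C+Q+A_r)\ge S'_0(P_r\mid C+Q)-H(A_r\mid C+Q).$$
Together with (2), this gives
$$\gamma_r\ge S'_0(P_r\mid C+Q).\tag{3}$$

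Every remaining arc of $P$ is some $e_i$. For such an arc, (S1) gives
$$S'_0(e_i\mid C+Q)\le S_b(e_i\mid C+Q)-\mu_i\le0 .$$
We add these inequalities to (3) for all scales, and then apply (S1), (S2) and (1):
$$\sum_{r<L}\gamma_r\ge S'_0(P\mid C+Q)\ge S_0(P\mid C)-H(Q\mid C)-S_b(Q\mid C).$$
The largest $\gamma_r$ is at least the average. ∎

**Theorem 4.5.** *For every scoring system and every linear function $\ell$, a $5(w-1)$-good run for $(\emptyset,\ell)$ can be found with $\tau(w)\,(\log 2R)^{O(w)}\,n^{O(1)}$ operations and evaluations of $F$ and $H$.*

*Proof.* We complete the definition of $\mathrm{Solve}_k$. Compute a run $Q^0$ that maximizes $\ell$. Apply Lemma 4.4 for $T=\lceil2L\ln(1+R)\rceil$ rounds, obtaining $Q^1,\dots,Q^T$. Among $Q^0,\dots,Q^T$, return the run that maximizes $S_{b+2}(\cdot\mid C)$. Since $b+2=5(k-1)$, it suffices to show that one of these runs is $(b+2)$-good.

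Suppose none is. Then a tame run exists. Let $S^*$ be the largest value of $S_0(P\mid C)$ over tame runs $P$, and let $\Delta_i=S^*-S_b(Q^i\mid C)$. Our assumption says that
$$\Delta_i>2H(Q^i\mid C)\ge0\qquad\text{for all }i.$$
Lemma 4.4 then gives $\Delta_{i+1}\le(1-\frac1{2L})\Delta_i$, so $\Delta_T\le\Delta_0/(1+R)$. On the other hand, $\ell(Q^T)\le\ell(Q^0)$, so (S3) gives
$$\Delta_0-\Delta_T=S_b(Q^T\mid C)-S_b(Q^0\mid C)\le R\cdot H(Q^T\mid C)<R\,\Delta_T .$$
These two inequalities contradict each other.

For the running time, let $\Lambda=2TLw^{w+2}\beta$. A call of length $l$ makes calls of total length at most $\Lambda l$. Every call has length at least one, so there are at most $n\Lambda^w$ calls in total. Contexts have size $O(wn)$, and each call performs $\Lambda\,(wn)^{O(1)}$ operations of its own. Since $\beta^w\le2^wn$, the bound follows. ∎

### 4.2 A budget

For the basic system, Theorem 4.5 finds in time $\tau(w)n^{O(1)}$ a run $Q$ with
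$$5w\,f(Q)+\ell(Q)\ge f(P)+\ell(P)\qquad\text{for every run }P.\tag{4}$$
Nothing is lost on the linear part, and this is what allows us to respect a budget exactly.

Let the arcs have non-negative costs $c$, and let $\operatorname{dist}$ denote distances with respect to $c$. The *excess* of a $u$–$v$ path is its cost minus $\operatorname{dist}(u,v)$.

**Lemma 4.6.** *Let $x\ge0$ and $V>0$ be given, and suppose some run has excess at most $x$ and value at least $V$. In time $\tau(w)n^{O(1)}$ we can find a run of excess at most $2x$ and value at least $V/(10w)$.*

*Proof.* Delete every arc that lies on no run of excess at most $x$. For a remaining arc $uv$, let
$$\bar c(uv)=c(uv)+\operatorname{dist}(v,t)-\operatorname{dist}(u,t)\ge0,$$
with distances taken in the original program. The excess of a run $Q$ equals $\bar c(Q)$. If $x=0$, then $\bar c$ vanishes on the remaining arcs, and we use (4) with $\ell=0$.

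Otherwise, use (4) with $\ell=-\frac V{2x}\bar c$. The resulting run satisfies
$$5w\,f(Q)\ge\frac V2\Big(1+\frac{\bar c(Q)}x\Big).$$
Cut $Q$ from left to right into pieces. Each piece consists of a first arc, followed by a maximal stretch of arcs of total $\bar c$-cost at most $x$. The stretch of a piece and the first arc of the next piece together cost more than $x$. So there are at most $1+\bar c(Q)/x$ pieces. By subadditivity, one of them has value at least $V/(10w)$.

Extend this piece to a run by cheapest paths from $s$ and to $t$. The excess of this run is the excess of a cheapest run through the first arc of the piece, plus the $\bar c$-cost of its stretch. Both terms are at most $x$. ∎

**Theorem 4.7.** *Maximizing a monotone submodular function over the runs of cost at most $B$ in a program of width $w$ has a deterministic $60w$-approximation that runs in time $\tau(w)n^{O(1)}$.*

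*Proof.* We generate a list of runs and return the best one of cost at most $B$. The list contains a cheapest run through each arc. Let $P$ be an optimal run. If an arc of $P$ has value at least $\mathrm{OPT}/3$, we are done.

Otherwise, let $P_1$ be the shortest prefix of $P$ of value at least $\mathrm{OPT}/3$, let $v$ be its last state, and let $P_2$ be the rest of $P$. Then $f(P_1)<2\,\mathrm{OPT}/3$, so $f(P_2)>\mathrm{OPT}/3$. The excesses of $P_1$ and $P_2$ sum to at most
$$2x:=B-\operatorname{dist}(s,v)-\operatorname{dist}(v,t),$$
so one of them has excess at most $x$.

Apply Lemma 4.6 to the program between the ends of that path, with a value $V$ such that $\mathrm{OPT}/6<V\le\mathrm{OPT}/3$. Complete the result by a cheapest path on the other side of $v$. This run costs at most $B$ and has value at least $\mathrm{OPT}/(60w)$.

We try every state $v$, both sides, and every positive $V=2^if(e)/3$, where $e$ is an arc and $0\le i\le\log n$. One of these values is suitable, because the most valuable arc $e$ of $P$ satisfies $f(e)\le\mathrm{OPT}\le nf(e)$. ∎

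### 4.3 Packing constraints

**Theorem 4.8.** *Let $a_1,\dots,a_m$ be non-negative linear functions on the arcs of a program of width $w$, and let $f$ be monotone submodular. Suppose some run satisfies $a_i\le1$ for all $i$, and let $\mathrm{OPT}$ be the largest value of such a run. In time $\tau(w)(nm)^{O(1)}$ we can find a run $Q$ with*
$$f(Q)\ge\frac{\mathrm{OPT}}{20w}\qquad\text{and}\qquad a_i(Q)\le40w\lceil\log(2m+1)\rceil\quad\text{for all }i.$$

*Proof.* Delete the arcs with $a_i(e)>1$ for some $i$, and put $\hat a_i(e)=a_i(e)+1/n\in[1/n,2]$. Call a multiset $P$ tame if $\hat a_i(P)\le2$ for all $i$. An optimal run $P^*$ is tame. Set
$$M=10w,\qquad\kappa=\lceil\log(2m+1)\rceil,\qquad\eta=\frac1{4\kappa M},$$
$$\phi(z)=(1+\eta z)^\kappa-1,\qquad\Phi(A)=\sum_{i=1}^m\phi(\hat a_i(A)).$$
We will use that, for $y,z\ge0$,
$$\phi'(z+y)\le(1+\eta y)^\kappa\phi'(z)\qquad\text{and}\qquad(1+2\eta)^\kappa\le e^{1/(2M)}\le1+\frac1M.\tag{5}$$

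If $\mathrm{OPT}>0$, guess $V$ with $\mathrm{OPT}/2<V\le\mathrm{OPT}$ as in Theorem 4.7, and let $\hat f=2m\min\{f/V,1\}$. This function is monotone submodular. If $\mathrm{OPT}=0$, let $\hat f=0$. We claim that
$$F=\hat f-M\Phi,\qquad H=\hat f+\Phi$$
define a scoring system.

For (S1), $H$ is monotone and $F_j=(j+1)\hat f-(M-j)\Phi$. The function $-\Phi$ is submodular because $\phi$ is convex.

For (S2), the terms involving $\hat f$ are handled as in the basic system. For tame $P$, (5) gives
$$\Phi(P\mid C+A)-\Phi(P\mid C)=\Phi(A\mid C+P)-\Phi(A\mid C)\le\frac1M\,\Phi(A\mid C),$$
which is the required inequality for the terms involving $\Phi$.

For (S3), every non-empty path has $\hat a_i$-weight between $1/n$ and $2n$. By convexity and (5), $\Phi(Q'\mid C)\le\rho\,\Phi(Q\mid C)$ with $\rho=2n^2(1+2n)^\kappa$. Hence
$$F_j(Q\mid C)-F_j(Q'\mid C)\le M\hat f(Q\mid C)+M\,\Phi(Q'\mid C)\le M\rho\,H(Q\mid C),$$
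and we take $R=M\rho$. Since $\log R=O(\log M+\kappa\log(n+1))$, Theorem 4.5 runs within the stated time.

Apply it with $\ell=0$. By (5) we have $M\Phi(P^*)\le m$, so
$$5w\big(\hat f(Q)-\Phi(Q)\big)\ge F_{5w-5}(Q)\ge\hat f(P^*)-m .$$
If $\mathrm{OPT}>0$, the right side equals $m$. Then $f(Q)\ge V/(10w)$ and $\Phi(Q)\le\hat f(Q)\le2m$. If $\mathrm{OPT}=0$, we get $\Phi(Q)\le m$.

In both cases $(1+\eta\,\hat a_i(Q))^\kappa\le2m+1\le2^\kappa$, so $a_i(Q)\le1/\eta=40w\kappa$. Over all guesses, we return the best run that satisfies this bound. ∎

### 4.4 Consequences for graphs

We can now state the main theorem.

**Theorem 4.9.** *Let $\varphi$ be a $\mathrm{CMSO}_2$ formula and $G$ a graph of pathwidth $p$, or let $\varphi$ be a $\mathrm{CMSO}_1$ formula and $G$ a graph of linear clique-width $p$. Let $W=W(\varphi,p)$. Each of the following can be computed deterministically in time FPT in $(\varphi,p)$.*

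1. *A $60W$-approximation for Submodular-$\varphi$, using $\tau(W)(|U|+1)^{O(1)}$ queries.*
2. *Given, in place of the budget, $m$ packing constraints that some solution satisfies: a solution of value at least $\mathrm{OPT}/(20W)$ that violates them by a factor $O(W\log(m+1))$.*
3. *An $O(W\log(g+1))$-approximation for the cheapest solution of value $g=f(U)\ge1$, provided that such a solution exists, $f$ is integer-valued, and the solutions are closed under union.*

*Proof.* Construct the program of Lemma 2.3. Part (2) is then Theorem 4.8.

For (1), we first shorten the program. Keep the first layer, the last layer, and the layers incident with arcs whose labels meet $U$. Wherever layers are dropped, replace the paths between two states of consecutive kept layers by one arc that represents a cheapest such path. The optimum is unchanged, and the length becomes at most $2|U|+1$. Now apply Theorem 4.7.

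For (3), guess a budget $B$ between the optimal cost $c^*$ and $2c^*$. It suffices to try zero and the cost of each element multiplied by logarithmically many powers of two. Start with $X=\emptyset$. Repeatedly apply (1) to $f(\cdot\mid X\cap U)$ with budget $B$, and add the result to $X$. Each step multiplies $g-f(X\cap U)$ by at most $1-1/(60W)$. After $\lfloor60W\ln g\rfloor+1$ steps this integer is zero, and each step has cost at most $2c^*$. ∎

Part (3) applies to Group Steiner Tree, directed or undirected, with $f$ counting the groups that are reached. The order $\log g$ is optimal unless $\mathrm P=\mathrm{NP}$, since the problem contains Set Cover on stars. Part (2) with $f=0$ applies to min–max versions of all CMSO-definable linear minimization problems.

Part (1) also gives the separation stated in the introduction. If $60W$ exceeds $1+\sqrt{\log n}$, then $n$ is bounded by a function of the parameter, and we can use brute force. So ratio $1+\sqrt{\log n}$ is achievable in FPT time for pathwidth, while Theorem 3.5 excludes it on trees.

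For Submodular Tree on trees, pathwidth determines the ratio up to a constant factor.

**Corollary 4.10.** *On trees of pathwidth at most $p$, the best ratio achievable for Submodular Tree in time FPT in $p$ is $\Theta(p)$.*

*Proof.* The lower bound is Theorem 3.5(2). For the upper bound we construct a program of width $O(p)$.

Give each leaf rank $1$. Give an internal vertex the largest rank of a child, increased by one if two children attain it. A root of rank $r$ yields a complete binary tree of height $r-1$ as a minor. That tree has pathwidth $\lceil(r-1)/2\rceil$, so $r\le2p+1$.

Visit the vertices in preorder, always leaving a child of largest rank for last. Every other child has smaller rank than its parent. So at any time, the visited vertices that still have an unvisited child lie on one root path and have distinct ranks. A subtree containing the root contains an initial segment of this chain.

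The state records the length of that segment and whether the last visited vertex was taken. A vertex may be taken only if its parent was. This program has width at most $4p+4$, and Theorem 4.7 applies. ∎

## 5 Characterizing Pathwidth and Linear Clique-width

We say that Submodular-$\varphi$ is *approximable* on a class $\mathcal C$ if some randomized algorithm achieves a constant ratio, with probability at least $1/2$, on all instances over colorings of graphs in $\mathcal C$, using a number of queries polynomial in $|U|$.

We measure queries against the ground set of $f$ so that padding a graph with irrelevant vertices does not help. The definition places no limit on running time, although the algorithms of Theorem 4.9 are deterministic and polynomial on each class of bounded width.

**Theorem 5.1.** *For every class $\mathcal C$ of graphs, the following are equivalent.*

1. *$\mathcal C$ has bounded pathwidth.*
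2. *Submodular-$\varphi$ is approximable on $\mathcal C$ for every $\mathrm{CMSO}_2$ formula $\varphi$.*
3. *Submodular Tree is approximable on $\mathcal C$.*

*Proof.* Theorem 4.9 shows that (1) implies (2), and (3) is a special case of (2).

Suppose that $\mathcal C$ has unbounded pathwidth and that some algorithm achieves ratio $\alpha$ for Submodular Tree. Fix $h>16\alpha$. Every tree is a minor of a graph in $\mathcal C$ [24]. So for each $d$ there is a graph $G\in\mathcal C$ containing a minor model of $T_{h,d}$.

Give cost zero to all vertices and to the edges inside branch sets. For each edge of $T_{h,d}$, give its cost to one edge of $G$ that represents it. Give all other edges cost $h+1$, and set the budget to $h$. Choose the root in the branch set of the root, and let $U$ contain one vertex from the branch set of each leaf.

Every selection lifts to a feasible subgraph. Every feasible subgraph projects to a subtree of cost at most $h$ that contains the root. So the feasible subsets of $U$ form an admissible family. By Lemma 3.3 the number of queries is exponential in $d$, whereas $|U|=(2d)^h$. Hence (3) fails. ∎

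For dense graphs we use a theorem of Bojańczyk and Ohlmann [6], which builds on Courcelle and Oum [12] for the case of unbounded clique-width. It states that if $\mathcal C$ has unbounded linear clique-width, then there is a $\mathrm{CMSO}_1$ transduction that produces every tree from some graph of $\mathcal C$. Such a transduction colors the input graph, takes a fixed number $r$ of copies of its vertex set, and defines the vertices and edges of the output by fixed $\mathrm{CMSO}_1$ formulas.

**Theorem 5.2.** *A class $\mathcal C$ of graphs has bounded linear clique-width if and only if Submodular-$\varphi$ is approximable on $\mathcal C$ for every $\mathrm{CMSO}_1$ formula $\varphi$.*

*Proof.* One direction is Theorem 4.9. For the other, suppose that $\mathcal C$ has unbounded linear clique-width, and take the transduction above. A set of output vertices is a subset of $V(G)\times[r]$, that is, an assignment to $X_1,\dots,X_r$. We mark one output vertex as the root by means of additional colors.

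By substituting the formulas of the transduction, we obtain a $\mathrm{CMSO}_1$ formula $\varphi$ stating that the assignment is a connected set of output vertices containing the root. This formula does not depend on $h$ or $d$.

For any $h$ and $d$, choose a colored graph of $\mathcal C$ that produces $T_{h,d}$. Move the cost of each tree edge to its lower endpoint, let $U$ be the set of leaves, and set the budget to $h$. The feasible subsets of $U$ form an admissible family, and Lemma 3.3 applies as before. ∎

For minor-closed classes the same border appears without oracles.

**Corollary 5.3.** *Assume $\mathrm P\ne\mathrm{NP}$, and let $\mathcal C$ be minor-closed. Then $\mathcal C$ has bounded pathwidth if and only if, for every $\mathrm{CMSO}_2$ formula $\varphi$, Submodular-$\varphi$ with explicitly given coverage functions has a polynomial-time constant-factor approximation on $\mathcal C$.*

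*Proof.* If the pathwidth is bounded, use Theorem 4.9. Otherwise $\mathcal C$ contains all trees [24], and Theorem 3.6 excludes every constant for the formula of Lemma 3.4(3). ∎

## 6 Conclusions

For linear objectives, monadic second-order constraints are tractable on all classes of bounded treewidth. For submodular objectives, we have shown that constant-factor approximability ends exactly at bounded pathwidth, and for dense graphs at bounded linear clique-width. The algorithm has no counterpart for trees, since it depends on every detour having two ends.

Our separation concerns approximation. A natural *exact* problem that separates the two widths for a comparable reason would be of interest.

There are also two quantitative questions. First, the ratio $\Theta(w)$ is optimal in the number of states, but for connectivity constraints the standard programs have $2^{O(p\log p)}$ states on graphs of pathwidth $p$. Does Corollary 4.10 extend from trees to all graphs? Second, can the ratio $O(w)$ be achieved in time polynomial in both $n$ and $w$?

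## References

[1] I. Abraham, A. Filtser, A. Gupta, O. Neiman. Metric embedding via shortest path decompositions. STOC 2018.

[2] S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. J. ACM, 1998.

[3] A. Belgi, Z. Nutov. Group Steiner tree and directed submodular orienteering. arXiv:2612.31745, 2026.

[4] R. Belmonte, E. J. Kim, M. Lampis, V. Mitsou, Y. Otachi. Grundy distinguishes treewidth from pathwidth. SIAM J. Discrete Math., 2022. arXiv:2008.07425.

[5] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. SIAM J. Comput., 1996.

[6] M. Bojańczyk, P. Ohlmann. Trees in graphs of large linear cliquewidth. arXiv:2501.17556.

[7] C. Carlson, Y. Makarychev, R. Mosenzon. Hardness of approximation for shortest path with vector costs. arXiv:2510.21058, 2025.

[8] P. Chalermsook, S. Das, B. Laekhanukit, D. Vaz. Beyond metric embedding: approximating group Steiner trees on bounded treewidth graphs. SODA 2017.

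[9] C. Chekuri, M. Pál. A recursive greedy algorithm for walks in directed graphs. FOCS 2005.

[10] B. Couëtoux, E. Nakache, Y. Vaxès. The maximum labeled path problem. Algorithmica, 2017.

[11] B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic.* Cambridge University Press, 2012.

[12] B. Courcelle, S. Oum. Vertex-minors, monadic second-order logic, and a conjecture by Seese. J. Combin. Theory Ser. B, 2007.

[13] U. Feige. A threshold of ln n for approximating set cover. J. ACM, 1998.

[14] M. L. Fisher, G. L. Nemhauser, L. A. Wolsey. An analysis of approximations for maximizing submodular set functions II. Math. Programming Study, 1978.

[15] E. Halperin, G. Kortsarz, R. Krauthgamer, A. Srinivasan, N. Wang. Integrality ratio for group Steiner trees and directed Steiner trees. SIAM J. Comput., 2007.

[16] E. Halperin, R. Krauthgamer. Polylogarithmic inapproximability. STOC 2003.

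[17] M. Ishihata, T. Maehara, T. Rigaux. Algorithmic meta-theorems for monotone submodular maximization. arXiv:1807.04575, 2018.

[18] J. Jeong, E. J. Kim, S. Oum. The "art of trellis decoding" is fixed-parameter tractable. IEEE Trans. Inform. Theory, 2017.

[19] M. Lampis. First order logic on pathwidth revisited again. ICALP 2023.

[20] J. R. Lee, A. Sidiropoulos. Pathwidth, trees, and random embeddings. Combinatorica, 2013.

[21] S. Li, C. Xu, R. Zhang. Polylogarithmic approximation for robust s-t path. arXiv:2305.16439.

[22] I. Newman. Testing membership in languages that have small width branching programs. SIAM J. Comput., 2002.

[23] R. Raz. A parallel repetition theorem. SIAM J. Comput., 1998.

[24] N. Robertson, P. D. Seymour. Graph minors I. Excluding a forest. J. Combin. Theory Ser. B, 1983.

[25] L. Rohwedder. Approximating submodular orienteering via rooted subgraph decomposition. arXiv:2611.03212, 2026.

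[26] L. Rohwedder, R. Zenklusen. Strong and compact policies for submodular Markov decision processes via LP-based submodular orienteering. arXiv:2609.15539, 2026.

[27] J. Vondrák. Symmetry and approximability of submodular maximization problems. SIAM J. Comput., 2013.

[28] Parameterized complexity of cutwidth and imbalance. arXiv:2612.15461, 2026.
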